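\documentclass[a4paper,12pt]{amsart}
\usepackage[width=0.8\paperwidth,height=0.85\paperheight,twoside=false,includehead,includefoot]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\hz}{\widehat{\zeta}}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Alt}{Alt}
\allowdisplaybreaks
\begin{document}
\title[Sum formula modulo all powers of primes]
{Sum formula for finite multiple zeta values modulo all powers of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
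\keywords{Finite multiple zeta value, sum formula, motivic multiple zeta value}
\subjclass[2020]{Primary 11M32; Secondary 05A19, 11B68}
\begin{abstract}
 Saito and Wakabayashi proved a sum formula for finite multiple zeta(-star) values,
 which is a congruence modulo a prime $p$.
 This paper lifts it to all powers of $p$.
 For each of the sums, it also determines, at the motivic level,
 the largest power of $p$ modulo which Bernoulli numbers suffice.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite multiple zeta values modulo prime powers}
For a prime $p$ and an index $\bk=(k_1,\dots,k_n)\in\Z_{\ge1}^n$, set
\[
 \zeta_{<p}(\bk)=\sum_{p>m_1>\dots>m_n\ge1}\frac{1}{m_1^{k_1}\dotsm m_n^{k_n}},\qquad
 \zeta_{<p}^{\star}(\bk)=\sum_{p>m_1\ge\dots\ge m_n\ge1}\frac{1}{m_1^{k_1}\dotsm m_n^{k_n}}.
\]
We call $k_1+\dots+k_n$ the \emph{weight} and $n$ the \emph{depth}.
The residues of these numbers modulo $p$, for all large $p$,
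form the \emph{finite multiple zeta(-star) values} of Kaneko and Zagier.

The residues modulo all powers of $p$ are governed by a single power series.
Let $\ZZ$ be the graded $\Q$-algebra of motivic multiple zeta values (MZVs)
modulo the ideal generated by $\zeta(2)$; see \cite{Brown}.
Throughout the paper, $\zeta(\bk)\in\ZZ$ denotes the class of the motivic version of
$\sum_{m_1>\dots>m_n\ge1}m_1^{-k_1}\dotsm m_n^{-k_n}$,
shuffle regularized with $\zeta(1)=0$ if $k_1=1$.
In particular $\zeta(k)=0$ for even $k$.

\begin{defn}\label{defn:hat}
 We define $\hz(\bk)\in\ZZ[[t]]$ as
 \[
  \sum_{j=0}^{n}\sum_{l_1,\dots,l_j\ge0}
  \Biggl(\prod_{r=1}^{j}(-1)^{k_r}\binom{k_r+l_r-1}{l_r}t^{l_r}\Biggr)
  \zeta(k_j+l_j,\dots,k_1+l_1)\zeta(k_{j+1},\dots,k_n),
 \]
 and $\hz^{\star}(\bk)$ as the sum of $\hz(\bl)$ over the $2^{n-1}$ indices $\bl$
 obtained from $\bk$ by changing some (possibly none) of the commas into plus signs.
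\end{defn}

The real versions of these series are the \emph{$t$-adic symmetric multiple zeta(-star) values}.
We write $[t^j]$ for the coefficient of $t^j$.
The identity in the next theorem was conjectured by Akagi, Hirose, and Yasuda;
for the form stated here, see \cite[Section~2]{Rosen} and \cite[Section~2]{Seki}.

\begin{thm}[Jarossay \cite{Jarossay}, Chatzistamatiou \cite{Chatz}]\label{thm:per}
 For each prime $p$, there is a $\Q$-algebra homomorphism $\per_p\colon\ZZ\to\Q_p$,
 sending $\zeta(\bk)$ to Deligne's $p$-adic MZV $\zeta_p(\bk)$, such that
 \[
  \zeta_{<p}(\bk)=\sum_{j=0}^{\infty}\per_p\bigl([t^j]\hz(\bk)\bigr)p^j
 \]
 for every index $\bk$.
 If $\bk$ has weight $k$ and $p>k+r$, then the terms with $j\ge r$
 add up to an element of $p^r\Z_p$.
\end{thm}

The same statements follow for $\zeta_{<p}^{\star}$ and $\hz^{\star}$.
For $k\ge2$, the number $\zeta_p(k)$ is a value of a Kubota--Leopoldt $p$-adic $L$-function.
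It is thus given by Bernoulli numbers modulo any power of $p$;
for example, $\zeta_p(k)\equiv B_{p-k}/k\pmod p$ for large $p$.

\subsection{Sum formula}
Let $k$, $n$, and $i$ be integers with $1\le i\le n\le k-1$,
and let $I_{k,n,i}$ be the set of indices of weight $k$ and depth $n$ with $k_i\ge2$.
The case $i=1$ of the following theorem was conjectured by Kaneko.

\begin{thm}[Saito and Wakabayashi \cite{SW}]\label{thm:SW}
 For all large primes $p$, we have, modulo $p$,
 \[
  \sum_{\bk\in I_{k,n,i}}\zeta_{<p}(\bk)
  \equiv(-1)^n\sum_{\bk\in I_{k,n,i}}\zeta_{<p}^{\star}(\bk)
  \equiv(-1)^{i-1}\biggl(\binom{k-1}{i-1}+(-1)^n\binom{k-1}{n-i}\biggr)\frac{B_{p-k}}{k}.
 \]
\end{thm}

Murahara \cite{Murahara} proved the symmetric counterpart modulo $t$,
and Hirose, Murahara, and Saito \cite{HMS1} found its generating function
without reduction modulo $\zeta(2)$.
For higher powers, Seki and Yamamoto \cite{SY} used an exact identity among
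multiple harmonic sums to show that, if $k$ is even,
both sums are congruent modulo $p^2$ to explicit rational multiples of $pB_{p-k-1}$.
They also evaluated the sums without the condition $k_i\ge2$ modulo $p^2$,
and modulo $p^3$ for odd $k$.
Symmetric counterparts are in \cite{OSS}.

We shall treat all weights and all powers. Set
\[
 S_{k,n,i}=\sum_{\bk\in I_{k,n,i}}\hz(\bk),\qquad
 S_{k,n,i}^{\star}=\sum_{\bk\in I_{k,n,i}}\hz^{\star}(\bk).
\]
The triples $(k,n,i)$ correspond bijectively to the triples of nonnegative integers
\[
 (\alpha,\beta,\gamma)=(k-n-1,\;i-1,\;n-i),
\]
and we form the generating functions
\[
 F(x,y,z)=\sum_{k,n,i}S_{k,n,i}x^{\alpha}y^{\beta}z^{\gamma},\qquad
 F^{\star}(x,y,z)=\sum_{k,n,i}S_{k,n,i}^{\star}x^{\alpha}y^{\beta}z^{\gamma}.
\]
Writing $h_l$ for the complete homogeneous symmetric polynomial of degree $l$, define
\begin{align*}
 P(s)&=\exp\Biggl(\sum_{c=2}^{\infty}\frac{\zeta(c)}{c}\bigl(t^c-s^c-(t-s)^c\bigr)\Biggr),\\
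 \Phi(w,d,t)&=\sum_{r=1}^{\infty}(-dt)^{r-1}\sum_{l_1,\dots,l_r\ge2}\zeta(l_1,\dots,l_r)\,
  h_{l_1-2}(d,t)\dotsm h_{l_{r-1}-2}(d,t)\,h_{l_r-2}(w,d,t).
\end{align*}

\begin{thm}[Main theorem]\label{thm:main}
 We have
 \begin{align*}
  F(x,y,z)&=\frac{P(x-y)}{P(x)}\Phi(x-y,z-y,0)+\frac{P(x-z)}{P(x)}\Phi(t-x+z,z-y,t),\\
  F^{\star}(x,y,z)&=\frac{P(x)}{P(x+y)}\Phi(x+z,z-y,0)+\frac{P(x)}{P(x+z)}\Phi(t-x-y,z-y,t).
 \end{align*}
\end{thm}

Take the coefficient of $x^{\alpha}y^{\beta}z^{\gamma}$,
and replace $\zeta$ by $\zeta_p$ and $t$ by $p$.
By Theorem~\ref{thm:per}, the result is an exact evaluation in $\Q_p$
of the sums in Theorem~\ref{thm:SW}, valid for every prime.
Its first $r$ terms involve only MZVs of depth at most $r$, however large $n$ is.
The first term gives Theorem~\ref{thm:SW},
and the second settles the parity not covered in \cite{SY}.
We write $\mathbf{1}(\cdot)$ for $1$ or $0$ according as the condition holds or not.

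\begin{cor}\label{cor:p2}
 If $k$ is odd and $p>k+2$, then we have, modulo $p^2$,
 \begin{multline*}
  \sum_{\bk\in I_{k,n,i}}\zeta_{<p}(\bk)
  \equiv\biggl((-1)^{\beta}\binom{k-1}{\beta}-(-1)^{\gamma}\binom{k-1}{\gamma}\biggr)\zeta_p(k)\\
  +p\sum_{\substack{a+b=k+1\\a,b\ge2}}\Bigl((-1)^{\gamma}C_b(\alpha,\beta)\zeta_p(a,b)
  +\bigl(D_b(\beta,\gamma)-D_b(\gamma,\beta)\bigr)\zeta_p(a)\zeta_p(b)\Bigr),
 \end{multline*}
 where
 \[
  C_b(l,m)=\sum_{r=0}^{b-2}\binom{r}{l}\binom{k-2-r}{m},\qquad
  D_b(l,m)=(-1)^l\biggl(\mathbf{1}(b>n)\binom{b-1}{l}-C_b(m,\alpha)\biggr).
 \]
\end{cor}

For $i=n$, the double zeta values contribute $p\sum_{a=2}^{n}\zeta_p(a,k+1-a)$.
Hence every $\zeta_p(a,b)\bmod p$ with $a,b\ge2$ and $a+b=k+1$
can be recovered from these sums and the single zeta values.

\subsection{Optimality}
We next ask how far a formula in Bernoulli numbers alone can go.
The same question was studied in \cite{HMS2,Fujita} for indices in which $1$ and $3$ alternate.
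Let $\ZZ_r$ be the subalgebra of $\ZZ$ generated by the MZVs of depth at most $r$,
so that $\ZZ_1=\Q[\zeta(3),\zeta(5),\dots]$.
Let $\nu(k,n,i)$ be the least $j$ with $[t^j]S_{k,n,i}\notin\ZZ_1$, or $\infty$ if there is none.

\begin{thm}[Optimal modulus]\label{thm:modulus}
 We have $\nu(k,1,1)=\infty$. For $n\ge2$, the number $\nu=\nu(k,n,i)$ is as follows.
 \begin{enumerate}
  \item If $k\le5$, then $\nu=8-k$, except that $\nu=5$ for $(k,n)=(5,2)$.
  \item If $k\ge6$ is even, then $\nu=2$.
  \item If $k\ge7$ is odd, then $\nu=1$, with three exceptions.
   For $(n,i)=(k-1,k-1)$, we have $\nu=3$.
   For $(n,i)=\bigl(\frac{k+1}{2},1\bigr)$ and $(n,i)=\bigl(k-1,\frac{k-1}{2}\bigr)$,
   we have $\nu=3$ if $k=7$ and $\nu=2$ if $k\ge9$.
 \end{enumerate}
 The corresponding number for $S_{k,n,i}^{\star}$ is $\nu(k,n,n+1-i)$.
\end{thm}

Thus the modulus of Seki and Yamamoto is best possible whenever $k\ge6$ and $n\ge2$,
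and that of Theorem~\ref{thm:SW} is best possible for odd $k\ge7$ and $n\ge2$,
apart from exactly three pairs $(n,i)$.
We also find the exact depth needed at each order
when $\alpha$, $\beta$, and $\gamma$ are not small.

\begin{thm}[Optimal depth]\label{thm:depth}
 Let $j\ge1$, and set $r=j+1$ if $k$ is odd and $r=j$ if $k$ is even.
 Then $[t^j]S_{k,n,i}$ and $[t^j]S_{k,n,i}^{\star}$ belong to $\ZZ_r$.
 If $r\ge2$ and $\alpha,\beta,\gamma\ge2j$, then neither belongs to $\ZZ_{r-1}$.
\end{thm}

Both theorems are unconditional statements in $\ZZ$,
and their membership assertions give unconditional congruences by Theorem~\ref{thm:per}.
To conclude that no better congruence of the same form holds for almost all primes,
one needs Rosen's period conjecture \cite{Rosen},
which says that $\per_p$ maps each nonzero element of $\ZZ$ to a $p$-adic unit
for infinitely many $p$.
We neither prove nor use this conjecture.

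\section{Proof of the main theorem}\label{sec:main}
From now on we use the abbreviations
\[
 X=x-z,\qquad Y=y-z,\qquad U=x-y=X-Y.
\]
Set $\HH=\Q\langle e_0,e_1\rangle$, and let $Z\colon\HH\to\ZZ$ be the homomorphism
for the shuffle product with $Z(e_0)=Z(e_1)=0$ and
$Z(e_0^{k_1-1}e_1\dotsm e_0^{k_n-1}e_1)=\zeta(k_1,\dots,k_n)$.
Linear maps are applied to power series coefficientwise.
Motivic MZVs satisfy the regularized double shuffle relations (see \cite{Furusho}),
and so all the consequences of these relations derived in \cite{IKZ} hold in $\ZZ$.

\subsection{Reduction to a single series}
Let $\zeta^*(\bk)$ denote the harmonic regularization with $\zeta^*(1)=0$.
The following fact is known (see \cite{OSY}); we recall the short proof.

\begin{lem}\label{lem:reg}
 The series $\hz(\bk)$ does not change if $\zeta$ is replaced by $\zeta^*$
 in Definition~\ref{defn:hat}.
\end{lem}

\begin{proof}
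 Set $A(s)=\sum_mA_ms^m=\exp\bigl(\sum_{c\ge2}\zeta(c)(-s)^c/c\bigr)$.
 The regularization theorem \cite[Theorem~1]{IKZ} gives
 $\zeta(\bl)=\sum A_m\zeta^*(\bl')$, summed over all decompositions $\bl=(\{1\}^m,\bl')$.
 When we substitute this into Definition~\ref{defn:hat},
 each decomposition $\bk=(\bk',\{1\}^m,\bk'')$ acquires the factor $[s^m]A(-s)A(s)$.
 It remains to note that $A(-s)A(s)=1$ in $\ZZ[[s]]$.
\end{proof}

The rest of the proof of Theorem~\ref{thm:main} does not use $\zeta(2)=0$.
The theorem therefore also holds for real MZVs without any reduction,
provided that $\hz$ is defined with $\zeta^*$;
its case $t=0$ is then the formula for symmetric MZVs in \cite{HMS1}.

Set $R(a,b)=(1-ae_0-be_1)^{-1}$ and
\[
 \Psi(w,d,t)=Z\bigl(R(t,0)e_0R(w,d)e_1\bigr).
\]

\begin{prop}\label{prop:split}
 We have
 \[
  F(x,y,z)=\frac{P(U)}{P(x)}\Psi(U,-Y,0)+\frac{P(X)}{P(x)}\Psi(t-X,-Y,t)
 \]
 and
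 \[
  F^{\star}(x,-z,-y)=\frac{P(x)^2}{P(U)P(X)}F(x,y,z).
 \]
\end{prop}

\begin{proof}
 Let $m_1^{-1},m_2^{-1},\dots$ be indeterminates.
 The quasi-symmetric functions
 $\sum_{j_1>\dots>j_n}m_{j_1}^{-k_1}\dotsm m_{j_n}^{-k_n}$
 are linearly independent and multiply by the harmonic product \cite{Hoffman}.
 Sending them to $\zeta^*(\bk)$ thus defines a ring homomorphism $\varphi$.
 Since $R(w,d)e_1=\sum_{l\ge0}d^l(R(w,0)e_1)^{l+1}$, we have
 \begin{equation}\label{eq:Psi}
  \Psi(w,d,t)=\varphi\Biggl(\sum_{j}\frac{1}{(m_j-t)(m_j-w)}
  \prod_{l<j}\biggl(1+\frac{d}{m_l-w}\biggr)\Biggr).
 \end{equation}

 Following Kontsevich's idea, as adapted in \cite{OSY}, consider the ordered set
 \[
  \Omega=\{m_1\prec m_2\prec\dotsb\prec t-m_2\prec t-m_1\}.
 \]
 Expanding $(t-m_j)^{-1}$ in powers of $t$ and using Lemma~\ref{lem:reg},
 we see that $\varphi$ sends
 $\sum_{a_1\succ\dots\succ a_n}a_1^{-k_1}\dotsm a_n^{-k_n}$, where $a_j\in\Omega$,
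 to $\hz(\bk)$, and the same sum with $\succeq$ to $\hz^{\star}(\bk)$.
 It also sends
 \[
  Q(s)=\prod_{a\in\Omega}\Bigl(1-\frac{s}{a}\Bigr)
  =\prod_{j}\frac{(1-s/m_j)(1-(t-s)/m_j)}{1-t/m_j}
 \]
 to $P(s)$.
 Singling out the summation variable $b=a_i$, we get
 $F=\varphi\bigl(\sum_{b\in\Omega}T_b\bigr)$ with
 \begin{align*}
  T_b&=\frac{1}{b(b-x)}\prod_{a\succ b}\Bigl(1+\frac{y}{a-x}\Bigr)
   \prod_{a\prec b}\Bigl(1+\frac{z}{a-x}\Bigr)\\
  &=\frac{Q(U)}{Q(x)}\frac{1}{b(b-U)}\prod_{a\prec b}\frac{a-X}{a-U}
   =\frac{Q(X)}{Q(x)}\frac{1}{b(b-X)}\prod_{a\succ b}\frac{a-U}{a-X}.
 \end{align*}
 Use the first expression in the last line for $b=m_j$ and the second for $b=t-m_j$.
 Then \eqref{eq:Psi} gives the first identity.
 The second follows because the term of $F^{\star}(x,-z,-y)$ belonging to $b$ is
 \[
  \frac{1}{b(b-x)}\prod_{a\succeq b}\frac{a-x}{a-X}\prod_{a\preceq b}\frac{a-x}{a-U}
  =\frac{Q(x)^2}{Q(U)Q(X)}T_b.\qedhere
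 \]
\end{proof}

\subsection{Computation of $\Psi$}
The \emph{derivation relation} \cite{IKZ} states that the automorphism $\Delta$
of $\HH[[d]]$ given by
\[
 \Delta(e_0)=e_0(1-de_1)^{-1},\qquad\Delta(e_0+e_1)=e_0+e_1
\]
satisfies $Z\circ\Delta=Z$ on $e_0\HH e_1$.
The case $w=0$ of the next proposition is the formula of Kaneko and Sakata \cite{KS},
and the use of the derivation relation for formulas of this kind
goes back to Murahara and Sakata \cite{MS}.
Over the real numbers, the proposition amounts to a case of
Thomae's transformation of ${}_3F_2(1)$.

\begin{prop}\label{prop:PsiPhi}
 We have $\Psi(w,d,t)=\Phi(w,d,t)$.
\end{prop}

\begin{proof}
 Set $V=R(d,0)R(t,0)e_0=\sum_{l\ge2}h_{l-2}(d,t)e_0^{l-1}$.
 Then $\Phi=Z(W)$, where
 \[
  W=(1+dtVe_1)^{-1}VR(w,0)e_1
  =\bigl(1-(d+t)e_0+dte_0(e_0+e_1)\bigr)^{-1}e_0(1-we_0)^{-1}e_1.
 \]
 Write $\xi=\Delta(e_0)$.
 The identity $\xi(1-de_1)=e_0$ gives
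 $\Delta(e_1)=(1-d\xi)e_1$ and $\xi(1-d(e_0+e_1))=(1-d\xi)e_0$. Hence
 \[
  \Delta\bigl(1-(d+t)e_0+dte_0(e_0+e_1)\bigr)=(1-d\xi)(1-te_0),
 \]
 and therefore
 \[
  \Delta(W)=(1-te_0)^{-1}\xi(1-w\xi)^{-1}e_1=R(t,0)e_0R(w,d)e_1.
 \]
 Now apply $Z$.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:split} and \ref{prop:PsiPhi}.
For later use, we record that applying $\varphi$ to
$\prod_j\bigl(1-dt/((m_j-d)(m_j-t))\bigr)$ gives the formula of Aomoto and Drinfeld:
\begin{equation}\label{eq:AD}
 1-dt\,\Phi(0,d,t)=\exp\Biggl(\sum_{c\ge2}\frac{\zeta(c)}{c}\bigl(d^c+t^c-(d+t)^c\bigr)\Biggr).
\end{equation}

\subsection{Extraction of coefficients}
Set $N=\alpha+\beta+\gamma=k-2$,
and write $\co{f}=(-1)^{\gamma}[x^{\alpha}y^{\beta}z^{\gamma}]f$.
When $h_l$ appears without arguments, it stands for $h_l(X,Y)$. We have
\begin{equation}\label{eq:coeff}
 \co{X^rY^{N-r}}=\binom{r}{\alpha}\binom{N-r}{\beta},\quad
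 \co{h_N}=\binom{N+1}{\gamma},\quad
 \co{h_N(U,-Y)}=(-1)^{\beta+\gamma}\binom{N+1}{\beta}.
\end{equation}
Indeed, the second identity follows from the first by summing over $r$,
and the third follows from the second by interchanging $y$ and $z$.

\begin{proof}[Proof of Corollary~\ref{cor:p2}]
 We have $P(s)=1-t\sum_a\zeta(a)s^{a-1}+O(t^2)$ and $\zeta(k+1)=0$.
 Modulo $t^2$, the part of $F$ of degree $k-2$ in $x$, $y$, and $z$ is therefore
 \begin{multline*}
  \zeta(k)\bigl(h_{k-2}(U,-Y)-h_{k-2}\bigr)
  +t\sum_{\substack{a+b=k+1\\a,b\ge2}}\zeta(a,b)Y^{a-1}h_{b-2}\\
  +t\sum_{\substack{a+b=k+1\\a,b\ge2}}\zeta(a)\zeta(b)
  \bigl((x^{a-1}-U^{a-1})h_{b-2}(U,-Y)-(x^{a-1}-X^{a-1})h_{b-2}\bigr).
 \end{multline*}
 Apply \eqref{eq:coeff}, noting that $\alpha\ge a-1$ if and only if $b>n$,
 and then Theorem~\ref{thm:per}.
\end{proof}

\section{Proof of the optimality theorems}
In this section, $a$, $b$, $c$, and $c_1,c_2,\dots$ denote odd integers at least $3$.

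\subsection{Differential equations}
We recall two results from \cite{Brown}.
First, the graded Hopf algebra $\ZZ$ is isomorphic to the shuffle algebra
$\Q\langle f_3,f_5,\dots\rangle$ with the deconcatenation coproduct,
in such a way that $\zeta(c)$ corresponds to $f_c$.
Fix such an isomorphism.
Let $\sigma_c\colon\ZZ\to\Q$ be the coefficient of the word $f_c$;
it vanishes on products of elements of positive weight.
Let $\partial_c$ be the derivation that removes an initial $f_c$
and kills the words not beginning with $f_c$.
Second, Goncharov's formula for the coproduct reads
\begin{equation}\label{eq:coaction}
 \partial_cZ(W)=\sum_{W=W_1VW_2}
 \bigl(\mathbf{1}(W_2\notin e_1\HH)-\mathbf{1}(W_1\in\HH e_0)\bigr)\sigma_c(Z(V))Z(W_1W_2)
\end{equation}
for every word $W\in\HH$, where $V$ runs over the factors of length $c$.

Define homogeneous polynomials of degrees $c-2$ and $c$ by
\[
 q_c=\sigma_c(\Phi(w,d,t)),\qquad
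 \lambda_c=\frac{w^c-(w-d)^c-(w-t)^c+(w-d-t)^c}{c}.
\]

\begin{prop}[Differential equations]\label{prop:ode}
 The series $\Phi=\Phi(w,d,t)$ satisfies $\partial_c\Phi=\lambda_c\Phi+q_c$.
\end{prop}

\begin{proof}
 We use the familiar device of evaluating the generating series of MZVs at matrices. Set
 \[
  M_0=\begin{pmatrix}t&1&0\\0&w&0\\0&0&0\end{pmatrix},\qquad
  M_1=\begin{pmatrix}0&0&0\\0&d&1\\0&0&0\end{pmatrix},\qquad
  G=\sum_WZ(W)M_W,
 \]
 where $M_W$ is obtained from the word $W$ by substituting $M_0$ and $M_1$ for $e_0$ and $e_1$.
 The series $R(u,v)$ is the shuffle exponential of $ue_0+ve_1$, and so $Z(R(u,v))=1$.
 Thus $G$ is upper unitriangular, and $G_{13}=\Phi$ by Proposition~\ref{prop:PsiPhi}.
 Shuffling $R(u_1,v_1)e_jR(u_2,v_2)$ with $R(u,v)$ adds $(u,v)$ to both arguments. Hence
 \begin{align*}
  G_{12}&=Z\bigl(R(t,0)e_0R(w,d)\bigr)=Z\bigl(R(t-w,0)e_0R(0,d)\bigr)=d\,\Phi(0,d,t-w),\\
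  G_{23}&=Z\bigl(R(w,d)e_1\bigr)=Z\bigl(R(w,0)e_1R(0,-d)\bigr)=w\,\Phi(0,-d,w).
 \end{align*}
 The matrix $\Sigma=\sigma_c(G)=(s_{jl})$ is strictly upper triangular, and \eqref{eq:AD} gives
 \[
  (w-t)s_{12}=\frac{d^c-(w-t)^c+(w-d-t)^c}{c},\qquad
  ds_{23}=\frac{w^c-d^c-(w-d)^c}{c}.
 \]
 These two quantities add up to $\lambda_c$.

 Summing \eqref{eq:coaction} over all words, we obtain
 \[
  \partial_cG=G\Sigma+\sum_WZ(W)\sum_{W=W_1e_0W_2}M_{W_1}[\Sigma,M_0]M_{W_2}.
 \]
 Write $\Sigma=\Sigma_0+\Sigma_1$ with
 \[
  \Sigma_0=\begin{pmatrix}(t-w)s_{12}&s_{12}&0\\0&0&0\\0&0&ds_{23}\end{pmatrix},\qquad
  \Sigma_1=\begin{pmatrix}(w-t)s_{12}&0&s_{13}\\0&0&s_{23}\\0&0&-ds_{23}\end{pmatrix}.
 \]
 Since $[\Sigma_0,M_0]=[\Sigma_1,M_1]=0$, the double sum equals $[\Sigma_1,G]$.
 Therefore $\partial_cG=G\Sigma_0+\Sigma_1G$, whose $(1,3)$ entry is the desired equation.
\end{proof}

From now on we substitute $w=t-X$ and $d=-Y$, and we set
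\[
 E_{a,b}=\lambda_aq_b-\lambda_bq_a,\qquad
 \mu_c=\frac{X^c+(t-X)^c-x^c-(t-x)^c}{c}.
\]
Then
\[
 \frac{P(X)}{P(x)}=\exp\Bigl(-\sum_c\zeta(c)\mu_c\Bigr),\qquad
 \frac{P(x)}{P(U)}=\exp\Bigl(\sum_c\zeta(c)(\mu_c-\lambda_c)\Bigr).
\]
Consider the derivations
$\theta=[\dotsm[[\partial_b,\partial_a],\partial_{c_1}],\dots,\partial_{c_l}]$ with $l\ge0$.
They kill $\ZZ_1$, and Proposition~\ref{prop:ode} gives
$\theta\Phi=\lambda_{c_1}\dotsm\lambda_{c_l}E_{a,b}$ by induction on $l$.
Theorem~\ref{thm:main} therefore yields
\begin{equation}\label{eq:theta}
 \begin{split}
  \theta F(x,y,z)&=\frac{P(X)}{P(x)}\lambda_{c_1}\dotsm\lambda_{c_l}E_{a,b},\\
  \theta F^{\star}(x,-z,-y)&=\frac{P(x)}{P(U)}\lambda_{c_1}\dotsm\lambda_{c_l}E_{a,b}.
 \end{split}
\end{equation}

\begin{prop}[Criterion]\label{prop:criterion}
 For $j\ge0$, the following are equivalent:
 \begin{enumerate}
  \item $[t^j]S_{k,n,i}\in\ZZ_1$;
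  \item $[t^j]S_{k,n,n+1-i}^{\star}\in\ZZ_1$;
  \item $\co{[t^j](gE_{a,b})}=0$ for all $a$, $b$, and all monomials $g$
   in $\lambda_3,\mu_3,\lambda_5,\mu_5,\dots$.
 \end{enumerate}
\end{prop}

\begin{proof}
 The derivations $\theta$ span the derived ideal of the Lie algebra generated by the $\partial_c$.
 If they all kill $\xi\in\ZZ$, then they also kill every
 $\partial_{c_1}\dotsm\partial_{c_r}\xi$,
 and so this element is symmetric in $c_1,\dots,c_r$.
 The coefficient in $\xi$ of a word is then independent of the order of its letters,
 which means that $\xi$ is a shuffle polynomial in the $f_c$.
 Thus $\ZZ_1$ is exactly the common kernel of the $\theta$.
 The proposition now follows from \eqref{eq:theta}
 and the algebraic independence of the $\zeta(c)$ in $\ZZ$.
\end{proof}

\subsection{Computation of $E_{a,b}$}
Each $\lambda_c$ is divisible by $dt$,
and \eqref{eq:AD} shows that $\lambda_c=-dtq_c$ when $w=0$. Hence
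\begin{equation}\label{eq:divisible}
 E_{a,b}\text{ is divisible by }tY(t-X).
\end{equation}
For $f\in\Q[X,Y]$, write $f'=\partial f/\partial x$ and $\Lambda f=f'+f/X$.
Let $\Alt f$ be the signed sum of the images of $f$ under the six permutations of $x$, $y$, and $z$.
An alternating polynomial is divisible by $UXY$, and so
\[
 K_{a,b}=\frac{\Alt(U^{a-1}X^{b-1})}{U}
\]
is a polynomial divisible by $XY$.
Set $u_c=X^{c-1}-U^{c-1}$.

\begin{lem}\label{lem:expansion}
 For $l\ge0$, we have
 \[
  \lambda_3^lE_{a,b}=t^{l+1}u_3^lK_{a,b}-\frac{t^{l+2}}{2}\Lambda(u_3^lK_{a,b})+O(t^{l+3}).
 \]
 Moreover,
 \begin{equation}\label{eq:K3b}
  K_{3,b}=2X^b+2Y^b-h_b-(X+Y)U^{b-1}.
 \end{equation}
\end{lem}

\begin{proof}
 We have $\lambda_c=tu_c-t^2u_c'/2+O(t^3)$.
 Euler's formula for double zeta values of odd weight reads
 $\zeta(m,b-m)=\frac12\bigl((-1)^m\binom{b}{m}-1\bigr)\zeta(b)$ in $\ZZ$ for $2\le m\le b-1$.
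 The definition of $\Phi$ then gives $[t^0]q_b=-h_{b-2}$ and
 \[
  [t^1]q_b=h_{b-2}'+h_{b-3}
  -\frac12\sum_{m=2}^{b-2}\biggl((-1)^m\binom{b}{m}-1\biggr)Y^{m-1}h_{b-m-2}.
 \]
 The coefficient of $X^{b-3-r}Y^r$ in this polynomial is
 $\frac12\bigl(b-1-r+(-1)^r\binom{b-1}{r+1}\bigr)$. Hence
 \[
  2[t^1]q_b=h_{b-2}'+\frac{h_{b-1}-U^{b-1}}{XY}=\Lambda h_{b-2}+\frac{u_b}{XY},
 \]
 and consequently
 \[
  \lambda_aq_b=-tu_ah_{b-2}+\frac{t^2}{2}\Bigl(\Lambda(u_ah_{b-2})+\frac{u_au_b}{XY}\Bigr)+O(t^3).
 \]
 Using $Uh_{c-2}=X^{c-1}-Y^{c-1}$, we find that $u_bh_{a-2}-u_ah_{b-2}=K_{a,b}$.
 This proves the case $l=0$, and the general case follows by the Leibniz rule.
 Taking $a=3$ and $u_3=Y(2X-Y)$ gives \eqref{eq:K3b}.
\end{proof}

The polynomials $UK_{a,b}$ are, up to sign, the Ihara brackets of depth two.
The next lemma is a version of a standard argument on double zeta values (see \cite{GKZ}).

\begin{lem}\label{lem:span}
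 Every homogeneous polynomial in $\Q[X,Y]$ of even degree $M$
 that is alternating in $x$, $y$, and $z$
 is a linear combination of the $UK_{a,b}$ with $a+b=M+2$.
\end{lem}

\begin{proof}
 Let $\ell$ be a linear form on these polynomials that kills every $UK_{a,b}$.
 Since $\Alt(U^M)=\Alt(X^M)=0$, the form $\ell\circ\Alt$ kills $U^rX^{M-r}$ for all even $r$.
 It therefore changes sign under $f(U,X)\mapsto f(-U,X)$.
 It also changes sign under the transposition of $x$ and $y$, which is $f(U,X)\mapsto f(-U,X-U)$.
 Thus it kills every difference $f(U,X+U)-f(U,X)$, and these span the multiples of $U$.
 As it kills $X^M$ too, it is zero.
\end{proof}

\begin{lem}[Small weights]\label{lem:small}
 We have
 \begin{gather*}
  [t^3]E_{3,5}=-\tfrac32Y^2(X+Y),\qquad
  [t^4]E_{3,5}=Y(5X-\tfrac32Y),\qquad
  [t^5]E_{3,5}=-2Y,\\
  [t^3]E_{3,7}=14X^4Y-26X^3Y^2+\tfrac38X^2Y^3+\tfrac{125}{16}XY^4-5Y^5,\\
  [t^5]E_{3,7}\equiv-14X^2Y\pmod{Y^2}.
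 \end{gather*}
\end{lem}

\begin{proof}
 The motivic version \cite{Brown} of Zagier's formula \cite{Zagier} gives
 \[
  \zeta(3,2,2)=\tfrac{157}{16}\zeta(7),\qquad
  \zeta(2,3,2)=\tfrac{75}{8}\zeta(7),\qquad
  \zeta(2,2,3)=-\tfrac{291}{16}\zeta(7).
 \]
 Write $s=d+t$ and $\rho=dt$. These values and Euler's formula give
 \begin{align*}
  q_3&=w+s,\qquad q_5=w^3+sw^2+(s^2-\tfrac{11}{2}\rho)w+s(s^2-\rho),\\
  q_7&=w^5+sw^4+(s^2-11\rho)w^3+(s^3+6s\rho)w^2
   +(s^4-12s^2\rho+\tfrac{157}{16}\rho^2)w+s(s^2-\rho)^2.
 \end{align*}
 We also have
 \begin{align*}
  \lambda_3&=\rho(2w-s),\qquad\lambda_5=\lambda_3(2w^2-2sw+s^2-\rho),\\
  \lambda_7&=\lambda_3\bigl((3w^2-3sw+s^2)(w^2-sw+s^2)-\rho(5w^2-5sw+2s^2)+\rho^2\bigr).
 \end{align*}
 Therefore
 \begin{align*}
  E_{3,5}&=-\lambda_3w\bigl(w^2-sw-2s^2+\tfrac92\rho\bigr),\\
  E_{3,7}&=-\lambda_3w\bigl(2w^4-4sw^3+2s^3w-4s^4+\rho(6w^2-6sw+15s^2)-\tfrac{141}{16}\rho^2\bigr).
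 \end{align*}
 Substitute $w=t-X$, $s=t-Y$, and $\rho=-tY$.
\end{proof}

\subsection{Coefficients in odd weight}
We shall twice use the inequality
\begin{equation}\label{eq:ballot}
 \biggl|\binom{M}{\beta}-\binom{M}{\beta-1}\biggr|\ge2
 \qquad(M\ge4\text{ even},\ 1\le\beta\le M).
\end{equation}
To check it, we may assume that $\beta\le M/2$ by symmetry.
The difference equals $\binom{M}{\beta}(M+1-2\beta)/(M+1-\beta)$,
which is $M-1$ if $\beta=1$ and at least $\binom{M}{2}/(M-1)$ otherwise.

\begin{lem}\label{lem:odd}
 Suppose that $N=2m-1\ge5$.
 If $(\alpha,\beta,\gamma)$ is one of
 \[
  (N,0,0),\qquad(0,N,0),\qquad(m-1,0,m),\qquad(0,m-1,m),
 \]
 then $\co{K_{a,b}}=0$ for all $a$ and $b$. Otherwise $\co{K_{3,N}}\ne0$.
\end{lem}

\begin{proof}
 The vanishing for the first two triples holds because $XY$ divides $K_{a,b}$.
 For the other two, it holds because the alternating polynomial $(x-y)K_{a,b}$
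 contains neither $x^mz^m$ nor $y^mz^m$.

 By \eqref{eq:coeff} and \eqref{eq:K3b}, we have
 \begin{multline*}
  \co{K_{3,N}}=2\bigl(\mathbf{1}(\alpha=0)+\mathbf{1}(\beta=0)\bigr)\binom{N}{\gamma}
  -\binom{N+1}{\gamma}\\
  -\mathbf{1}(\gamma=0)(-1)^{\beta}\biggl(\binom{N-1}{\beta}-\binom{N-1}{\beta-1}\biggr)
  -2\cdot\mathbf{1}(\gamma=1)(-1)^{\beta}\binom{N-1}{\beta}.
 \end{multline*}
 Suppose first that $\alpha,\beta\ge1$.
 Then this is nonzero for $\gamma=0$ by \eqref{eq:ballot},
 for $\gamma=1$ because $2\binom{N-1}{\beta}>N+1$, and trivially for $\gamma\ge2$.
 If $\alpha=\beta=0$, it equals $3-N$.
 If exactly one of $\alpha$ and $\beta$ is zero, it equals $N-3$ for $\gamma=1$
 and $\binom{N}{\gamma}-\binom{N}{\gamma-1}$ for $\gamma\ge2$;
 the latter vanishes only when $\gamma=m$.
\end{proof}

\subsection{Coefficients in even weight}
In even weight, the choice $a=3$ will lead us to the number
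\[
 J_l=(\alpha+1)\binom{N+2}{\gamma}+\binom{N+1}{\gamma}-(-1)^{\alpha+l}\binom{N+1}{\beta}.
\]
It can vanish: for example, $J_0=0$ for $(\alpha,\beta,\gamma)=(0,13,5)$.
The following lemma shows that another choice of $a$ then works.

\begin{lem}\label{lem:zero}
 Let $N$ be even.
 Suppose that either $l=0$ and $\gamma\ge2$, or $l\ge1$ and $\alpha,\gamma\ge2l+4$.
 If $J_l=0$, then $\co{\Lambda(u_3^lK_{a,b})}\ne0$ for some $a$ and $b$.
\end{lem}

\begin{proof}
 The equation $J_l=0$ implies that $\alpha\equiv l\pmod2$ and that
 \begin{equation}\label{eq:ratio}
  \alpha+2<\binom{N+1}{\beta}\bigg/\binom{N+1}{\gamma}
  =\prod_{r=1}^{\alpha+1}\frac{\beta+r}{\gamma+r}.
 \end{equation}
 Hence $\eta=\beta-\gamma$ is positive and $(\beta/\gamma)^{\alpha+1}>\alpha+2$.
 On the other hand, $\bigl(\frac{\alpha+4}{\alpha+2}\bigr)^{\alpha+1}\le\alpha+2$:
 this is checked directly for $\alpha\le5$, and the left-hand side is always less than $e^2<8$.
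 Therefore
 \[
  \kappa=(\alpha+2)\beta-(\alpha+4)\gamma=(\alpha+2)\eta-2\gamma
 \]
 is positive.

 Set $m_1=(\alpha-l)/2+1$, $m_2=\lfloor\gamma/2\rfloor-l$, and $m=\min\{m_1,m_2\}\ge1$.
 Further set $M=m+l$ and $L=N+1-2M$, and consider
 \[
  f(x,y,z)=(x-y)^L(x-z)^m(y-z)^m(x+y-2z).
 \]
 Since $L$ is odd, $f(y,z,x)+f(x,y,z)+f(z,x,y)$ is alternating and of even degree.
 Let $g_1$, $g_2$, and $g_3$ be its three terms, in this order, multiplied by $u_3^l/U$.
 By Lemma~\ref{lem:span}, it suffices to show that $\co{\Lambda(g_1+g_2+g_3)}\ne0$.
 The degree of $g_3$ in $y$ is $2M\le\gamma<\beta$, and so $\co{\Lambda g_3}=0$.

 Writing $r=2m+l$, we have
 \[
  g_1=-Y^{L+l}U^{m-1}X^m(U+X)^{l+1}
  =-2^lY^{L+l}\bigl(2x^r-((r-1)y+(r+1)z)x^{r-1}+\dotsb\bigr).
 \]
 If $m<m_1$, then $r\le\alpha$ and $\co{\Lambda g_1}=0$.
 If $m=m_1$, then $r=\alpha+2$ and
 \[
  [x^{\alpha}]\Lambda g_1=2^l(\alpha+1)Y^{\beta+\gamma-1}\bigl((\alpha+2)y+(\alpha+4)z\bigr),
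 \]
 so that
 \[
  \co{\Lambda g_1}=2^l(\alpha+1)\frac{(\beta+\gamma-1)!}{\beta!\,\gamma!}\kappa>0.
 \]

 Similarly, we have
 \[
  g_2=U^{L-1}\bigl(-2z^{2M+1}+((2m+4l+1)x+(2m+1)y)z^{2M}+\dotsb\bigr).
 \]
 If $m<m_2$, then $\co{\Lambda g_2}=0$.
 If $m=m_2$, then $\co{\Lambda g_2}=\pm\binom{\alpha+\beta}{\beta}\tau_2$, where
 \[
  \tau_2=\begin{cases}
   2(\alpha+\beta+1)&\text{if $\gamma=2M+1$},\\
   (2m+1)(\beta-\alpha-1)-4l(\alpha+1)-2&\text{if $\gamma=2M$}.
  \end{cases}
 \]
 In the second case $\beta-\alpha$ is even, and so $\tau_2$ is odd.
 Thus $\tau_2\ne0$ in both cases, and the lemma is proved unless $m_1=m_2$.

 Suppose that $m_1=m_2$.
 Then $\gamma=\alpha+l+2$ if $\gamma$ is even and $\gamma=\alpha+l+3$ if $\gamma$ is odd.
 We have $\co{\Lambda g_1}=\binom{\alpha+\beta}{\beta}\tau_1$ with
 \[
  \tau_1=2^l\kappa\,\frac{\alpha+\beta+1}{\alpha+2}\prod_{r=\alpha+3}^{\gamma}\frac{\beta+r-1}{r},
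 \]
 and we need to show that $\tau_1\ne|\tau_2|$.

 If $l=0$ and $\gamma$ is even, then $\tau_1=(\beta-\alpha-4)(\alpha+\beta+1)$ is even,
 whereas $\tau_2$ is odd.

 If $l=0$ and $\gamma$ is odd, then $\eta$ is even and $\kappa=(\alpha+2)(\eta-2)-2>0$.
 Hence $\eta\ge4$ and $\kappa\ge\alpha+2$, which gives
 $\tau_1\ge(\alpha+\beta+1)(\beta+\gamma-1)/\gamma>\tau_2$.

 Finally, let $l\ge1$.
 The ratio in \eqref{eq:ratio} also equals $\prod_{r=\gamma+1}^{\beta}(\alpha+1+r)/r$,
 which is less than $2^{\eta}$.
 Since $\alpha\ge6$, we get $\eta\ge4$.
 Since $2\gamma\le2\alpha+2l+6<3(\alpha+2)$, we have $\kappa>(\alpha+2)(\eta-3)$.
 The product in $\tau_1$ has at least $l$ factors, each at least $2$. Hence
 \[
  \tau_1>4^l(\eta-3)(\alpha+\beta+1)>2\cdot4^l(\eta-3)(\alpha+2).
 \]
 If $\gamma$ is odd, the first inequality gives $\tau_1>\tau_2$.
 If $\gamma$ is even, then $2m+1\le\alpha+2$ and $\beta-\alpha-1=\eta+l+1$, and so
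 $|\tau_2|\le(\alpha+2)\max\{\eta+l+1,4l\}<\tau_1$.
\end{proof}

\begin{lem}\label{lem:even}
 If $N\ge4$ is even and $\beta+\gamma\ge1$,
 then $\co{\Lambda K_{a,b}}\ne0$ for some $a$ and $b$.
\end{lem}

\begin{proof}
 From \eqref{eq:K3b} we obtain
 \[
  -\Lambda K_{3,N+1}=h_{N+1}'+h_N-h_N(U,-Y)-2(N+2)X^N+3U^N+N(X+Y)U^{N-1}.
 \]
 By \eqref{eq:coeff}, the number $T=-\co{\Lambda K_{3,N+1}}$ is therefore
 \begin{multline*}
  T=J_0-2(N+2)\mathbf{1}(\beta=0)\binom{N}{\gamma}\\
  +(-1)^{\beta}\biggl(\mathbf{1}(\gamma=0)(\alpha-\beta+3)\binom{N}{\beta}
  +2N\,\mathbf{1}(\gamma=1)\binom{N-1}{\beta}\biggr).
 \end{multline*}
 If $\beta\ge1$ and $\gamma\ge2$, then $T=J_0$,
 and either $T\ne0$ or Lemma~\ref{lem:zero} applies.
 We show that $T\ne0$ in all other cases.

 If $\gamma=0$, then
 $T=(\alpha+2)\bigl(1+(-1)^{\beta}\bigl(\binom{N}{\beta}-\binom{N}{\beta-1}\bigr)\bigr)$,
 which is nonzero by \eqref{eq:ballot}.

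 If $\gamma=1$ and $\beta=0$, then $T=-(N-2)(N+1)$. If $\gamma=1$ and $\beta\ge1$, then
 \[
  T=(\alpha+1)(N+2)+N+1+(-1)^{\beta}\biggl(\binom{N+1}{\beta}+2N\binom{N-1}{\beta}\biggr).
 \]
 This is positive for even $\beta$ and equals $3-\binom{N+1}{2}$ for $\beta=N-1$.
 It is negative for odd $\beta<N-1$ because $(\alpha+1)(N+2)<2N(N-1)$.

 It remains to consider $\beta=0$ and $\gamma\ge2$, where
 \[
  T=\binom{N}{\gamma}\biggl(\frac{(N+1)(N+2)}{\alpha+2}+\frac{N+1}{\alpha+1}-2N-4\biggr)-(-1)^{\alpha}.
 \]
 If $T=0$, then $\binom{N}{\gamma}=\binom{\alpha+2}{2}\prod_{r=3}^{\gamma}(1+\alpha/r)$
 divides $(\alpha+1)(\alpha+2)$, and so the product over $r$ is $1$ or $2$.
 This happens only if $\alpha=0$, $\gamma=2$, $(\alpha,\gamma)=(3,3)$, or $(\alpha,\gamma)=(1,5)$.
 In these cases $T$ equals $(N-2)(N+3)/2$, $-(N-1)(N^2-4)/2$, $-60$, and $38$ respectively,
 none of which is zero.
\end{proof}

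\subsection{Computation of $\nu(k,n,i)$}
\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
 Call $j$ \emph{good} if the conditions in Proposition~\ref{prop:criterion} hold.
 We have to find the least $j$ that is not good;
 the assertion on $S_{k,n,i}^{\star}$ then follows from the same proposition.

 By \eqref{eq:divisible}, the value $j=0$ is always good, and every $j$ is good if $n=1$.
 Assume from now on that $n\ge2$.
 A polynomial $gE_{a,b}$ can violate condition (3) only if $a\ne b$ and $k+j=a+b+\deg g$.
 Hence $j$ is good if $k+j\le7$ or $k+j=9$.
 Furthermore, $g$ must have fewer than $j$ factors,
 because $\lambda_c$, $\mu_c$, and $E_{a,b}$ are all divisible by $t$.

 (1) For $k\le5$, all $j<8-k$ are good.
 By Lemma~\ref{lem:small}, the polynomials $[t^{8-k}]E_{3,5}$ for $k=3,4,5$ are
 \[
  -2(y-z),\qquad\tfrac12(y-z)(10x-3y-7z),\qquad-\tfrac32(y-z)^2(x+y-2z).
 \]
 They contain all monomials of degree $k-2$ other than $x^{k-2}$,
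 except for $x^2y$ and $x^2z$ when $k=5$.
 These exceptions correspond to $(k,n)=(5,2)$.
 In that case $j=3$ is good, since only $E_{3,5}=-E_{5,3}$ is relevant,
 and $j=4$ is good, since $k+j=9$.
 The value $j=5$ is not good because $\co{[t^5]E_{3,7}}=-14$.

 (2) Let $k\ge6$ be even.
 For $j=1$ we would need $g=1$ and $k+1=a+b$, which is impossible; so $j=1$ is good.
 Lemmas~\ref{lem:expansion} and \ref{lem:even} show that $j=2$ is not good.

 (3) Let $k=2m+1\ge7$.
 By Lemmas~\ref{lem:expansion} and \ref{lem:odd}, the value $j=1$ is good exactly when
 $(\alpha,\beta,\gamma)$ is $(0,k-2,0)$, $(m-1,0,m)$, or $(0,m-1,m)$.
 These are the three exceptions in the statement.

 Consider $(0,k-2,0)$.
 For $j=2$, parity forces $g$ to have exactly one factor.
 Then $[t^2](gE_{a,b})$ is a multiple of $K_{a,b}$, hence of $X$, and so $j=2$ is good.
 Let $v$ be the coefficient of $X^2Y^{k-2}$ in $K_{3,k}$,
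 which is nonzero by Lemma~\ref{lem:odd} applied to $(2,k-2,0)$.
 By \eqref{eq:divisible}, the polynomial $E_{3,k}$ vanishes at $X=t$.
 Taking the coefficient of $t^3Y^{k-2}$ after this substitution
 and using Lemma~\ref{lem:expansion}, we get
 \[
  v-\tfrac32v+\co{[t^3]E_{3,k}}=0.
 \]
 Hence $j=3$ is not good.

 Consider the other two triples.
 If $k\ge9$, we use
 \[
  [t^2](\mu_3E_{3,k-4})=(z^2-2xz)K_{3,k-4}.
 \]
 Lemma~\ref{lem:odd} in degree $k-4$ shows that $\co{xzK_{3,k-4}}=0$ and $\co{z^2K_{3,k-4}}\ne0$,
 and so $j=2$ is not good.
 If $k=7$, then $j=2$ is good because $k+j=9$.
 By Lemma~\ref{lem:small} and \eqref{eq:coeff}, the number $\co{[t^3]E_{3,7}}$ is
 $51/8$ for $(2,0,3)$ and $-28$ for $(0,2,3)$, and so $j=3$ is not good.
\end{proof}

\subsection{Computation of the depth}
\begin{proof}[Proof of Theorem~\ref{thm:depth}]
 We have $P(s)\equiv1\pmod t$.
 By Theorem~\ref{thm:main}, each of $[t^j]S_{k,n,i}$ and $[t^j]S_{k,n,i}^{\star}$
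 is therefore the sum of an element of $\ZZ_j$ and
 a $\Q$-linear combination of MZVs of weight $k+j$ and depth $j+1$.
 If $k$ is even, these MZVs lie in $\ZZ_j$ by the parity theorem \cite{IKZ},
 which says that an MZV whose weight and depth have different parities
 is a polynomial in MZVs of lower depth.
 This proves the first assertion.

 Now suppose that $r\ge2$ and $\alpha,\beta,\gamma\ge2j$, and set $l=r-2$.
 Since $Z(e_0^c)=0$, formula \eqref{eq:coaction} shows that each $\partial_c$ lowers the depth.
 A commutator of $r$ of them is a derivation that kills all MZVs of depth less than $r$,
 and so it kills $\ZZ_{r-1}$.
 Looking at the components of weight zero in \eqref{eq:theta},
 we see that it suffices to find $a$ and $b$ with $\co{[t^j](\lambda_3^lE_{a,b})}\ne0$.
 This also covers the star sums, because the hypothesis is symmetric in $\beta$ and $\gamma$.

 The polynomial $u_3^l$ is homogeneous of degree $2l$ and takes the value $1$ at $X=Y=1$.
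 Hence \eqref{eq:K3b} gives
 \begin{equation}\label{eq:interior}
  u_3^lK_{3,b}=-h_{b+2l}+H-u_3^l(X+Y)U^{b-1},
 \end{equation}
 where every monomial of $H\in\Q[X,Y]$ has degree at most $2l$ in $X$ or in $Y$.
 The last term has degree $2l+1$ in $z$.

 If $k$ is odd, then $j=l+1$. Take $b=N-2l$.
 Lemma~\ref{lem:expansion} and \eqref{eq:interior} give
 \[
  \co{[t^j](\lambda_3^lE_{3,b})}=-\co{h_N}=-\binom{N+1}{\gamma}\ne0.
 \]

 If $k$ is even, then $j=l+2$, and by Lemma~\ref{lem:expansion}
 we need $\co{\Lambda(u_3^lK_{a,b})}\ne0$.
 Take $b=N+1-2l$.
 We may apply $\Lambda$ to \eqref{eq:interior} term by term
 and discard the multiples of $Y^{N+1}/X$, which cancel in the total.
 The term $H$ contributes nothing.
 The last term is $(-1)^lU^{N+1}$ plus a multiple of $X$ of degree $2l+1$ in $z$,
 and so it contributes $(-1)^l\co{h_N(U,-Y)}$. Thus
 \[
  \co{\Lambda(u_3^lK_{3,b})}=-\co{h_{N+1}'}-\co{h_N}+(-1)^l\co{h_N(U,-Y)}=-J_l.
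 \]
 If $J_l\ne0$, we are done; if $J_l=0$, Lemma~\ref{lem:zero} supplies suitable $a$ and $b$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Brown}
 F.~Brown, \emph{Mixed Tate motives over $\Z$},
 Ann. of Math. (2) \textbf{175} (2012), 949--976.
\bibitem{Chatz}
 A.~Chatzistamatiou, \emph{On integrality of $p$-adic iterated integrals},
 J. Algebra \textbf{474} (2017), 240--270.
\bibitem{Fujita}
 K.~Fujita, \emph{Explicit evaluations of $p$-adic finite multiple zeta values
 with alternating $1$ and $3$}, arXiv:2612.32164.
\bibitem{Furusho}
 H.~Furusho, \emph{Double shuffle relation for associators},
 Ann. of Math. (2) \textbf{174} (2011), 341--360.
\bibitem{GKZ}
 H.~Gangl, M.~Kaneko, and D.~Zagier, \emph{Double zeta values and modular forms},
 Automorphic Forms and Zeta Functions, World Scientific, 2006, 71--106.
\bibitem{HMS1}
 M.~Hirose, H.~Murahara, and S.~Saito,
 \emph{Generating functions for sums of polynomial multiple zeta values}, arXiv:2011.04220.
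\bibitem{HMS2}
 M.~Hirose, H.~Murahara, and S.~Saito,
 \emph{$t$-adic symmetric multiple zeta values for indices in which $1$ and $3$ appear alternately},
 Acta Arith. \textbf{216} (2024), no.~3.
\bibitem{Hoffman}
 M.~E.~Hoffman, \emph{The algebra of multiple harmonic series},
 J. Algebra \textbf{194} (1997), 477--495.
\bibitem{IKZ}
 K.~Ihara, M.~Kaneko, and D.~Zagier,
 \emph{Derivation and double shuffle relations for multiple zeta values},
 Compos. Math. \textbf{142} (2006), 307--338.
\bibitem{Jarossay}
 D.~Jarossay, \emph{Pro-unipotent harmonic actions and a computation of
 $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.
\bibitem{KS}
 M.~Kaneko and M.~Sakata, \emph{On multiple zeta values of extremal height},
 Bull. Aust. Math. Soc. \textbf{93} (2016), 186--193.
\bibitem{Murahara}
 H.~Murahara, \emph{A note on finite real multiple zeta values},
 Kyushu J. Math. \textbf{70} (2016), 197--204.
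\bibitem{MS}
 H.~Murahara and M.~Sakata,
 \emph{On multiple zeta values and finite multiple zeta values of maximal height},
 arXiv:1612.04071.
\bibitem{OSS}
 M.~Ono, K.~Sakurada, and S.~Seki,
 \emph{A note on $\mathcal{F}_n$-multiple zeta values}, arXiv:2103.03470.
\bibitem{OSY}
 M.~Ono, S.~Seki, and S.~Yamamoto,
 \emph{Truncated $t$-adic symmetric multiple zeta values and double shuffle relations},
 Res. Number Theory \textbf{7} (2021); arXiv:2009.04112.
\bibitem{Rosen}
 J.~Rosen, \emph{The completed finite period map and Galois theory of supercongruences},
 Int. Math. Res. Not. IMRN (2019), 7379--7405.
\bibitem{SW}
 S.~Saito and N.~Wakabayashi, \emph{Sum formula for finite multiple zeta values},
 J. Math. Soc. Japan \textbf{67} (2015), 1069--1076.
\bibitem{Seki}
 S.~Seki, \emph{On the refined Kaneko--Zagier conjecture}, arXiv:2611.24933.
\bibitem{SY}
 S.~Seki and S.~Yamamoto, \emph{Ohno-type identities for multiple harmonic sums},
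 J. Math. Soc. Japan \textbf{72} (2020), 673--686.
\bibitem{Zagier}
 D.~Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\dots,2,3,2,\dots,2)$},
 Ann. of Math. (2) \textbf{175} (2012), 977--1000.
\end{thebibliography}

\end{document}
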